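\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\FF{\mathbb F}
\def\TT{\mathbb T}
\def\La{\Lambda}
\def\B{\mathcal B}
\def\cH{\mathcal H}
\def\hH{\widehat{\mathcal H}}
\def\cK{\mathcal K}
\def\cD{\mathcal D}
\def\wdw{\wedge\dots\wedge}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Goncharov's complex with integer coefficients\\ in next to Milnor degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
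\maketitle

\begin{abstract}
Let $F$ be an arbitrary field and $m\geq 2$. We show that the integral motivic cohomology group $H^{m-1}(F,\Z(m))$ maps onto the cohomology of an integral form of the polylogarithmic complex, and we determine the kernel. This extends Suslin's exact sequence for indecomposable $K_3$, with its torsion term, to all weights. An extended version of the complex computes the same group modulo an explicit subgroup killed by $24$.
\end{abstract}

\tableofcontents

\section{Introduction}

For a field $F$ let $H^{j,m}(F)=H^j(\spec F,\Z(m))$ be its motivic cohomology, that is, the higher Chow group $CH^m(F,2m-j)$ of S.~Bloch \cite{Bl}. It vanishes for $j>m$, and $H^{m,m}(F)$ is the Milnor group $K^M_m(F)$ \cite{NS,To}. This paper is about the next group $H^{m-1,m}(F)$. Coefficients are integral and the characteristic is arbitrary.

A.~Goncharov \cite{Go} introduced a complex of $\Q$-vector spaces
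$$\Gamma(F,m)\colon\ \B_m(F)_\Q\to\B_{m-1}(F)_\Q\otimes F^\times\to\dots\to\B_2(F)_\Q\otimes\La^{m-2}F^\times\to\La^mF^\times_\Q,$$
placed in degrees $1,\dots,m$, and proposed the following.

\begin{conjecture}[Goncharov]\label{conj}
$H^j(\Gamma(F,m))\cong H^{j,m}(F)\otimes\Q$, naturally in $F$.
\end{conjecture}

For $m=2$, $j=1$ this follows from a theorem of A.~Suslin \cite{Su}, which also accounts for the torsion. For $j=m-1$ and all $m$, D.~Rudenko \cite{Ru} proved homotopy invariance of the left-hand side, and V.~Bolbachan \cite{Bo} proved the conjecture in characteristic zero (see also \cite{Bo2}). A.~Kupers, D.~Rudenko and I.~Sierra \cite{KRS} obtained the case $m=3$, $j=2$ for all fields. These results for $m\geq3$ hold only modulo torsion. Our aim is to prove the analogue of Suslin's integral theorem in every weight.

We first fix an integral form of the last two terms of $\Gamma(F,m)$. From now on $\La^*F^\times$ denotes the tensor algebra of $F^\times$ over $\Z$ modulo the relations $a\otimes(-a)=0$. Let $\B_2(F)$ be the abelian group generated by symbols $\{a\}$, $a\in F\setminus\{0,1\}$, with the relations $\{1-a\}=-\{a\}=\{1/a\}$ and
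$$\{a\}-\{b\}+\Big\{\frac ba\Big\}-\Big\{\frac{b(1-a)}{a(1-b)}\Big\}+\Big\{\frac{1-a}{1-b}\Big\}=0\qquad(a\ne b).$$
Put
$$\B(F,m)=\big(\B_2(F)\otimes\La^{m-2}F^\times\big)\big/\big\langle\{a\}\otimes(-a)\wedge b_4\wdw b_m\big\rangle$$
and $\delta(\{a\}\otimes\omega)=a\wedge(1-a)\wedge\omega$. The sign in $(-a)$ is needed for $\delta$ to be well defined. Let $\cH_m(F)$ be the kernel of $\delta\colon\B(F,m)\to\La^mF^\times$. Then $\cH_m(F)\otimes\Q=H^{m-1}(\Gamma(F,m))$.

Let $T(F)\subset H^{1,2}(F)\cong K_3^{\rm ind}(F)$ be the subgroup generated by the elements killed by $24$ and by the elements killed by $2r$, where $r$ runs over the orders of the roots of unity in $F$.

\begin{theorem}\label{th:main}
For every field $F$ and every $m\geq2$ there is a natural exact sequence
$$T(F)\otimes K^M_{m-2}(F)\to H^{m-1,m}(F)\to\B(F,m)\xrightarrow{\delta}\La^mF^\times\to K^M_m(F)\to0,$$
in which the first map is the product.
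\end{theorem}

Tensoring with $\Q$ gives an isomorphism as in the main theorem of \cite{Bo}, in any characteristic. The integral statement also has content when the rational one is empty.

\begin{example}
The group $\cH_3(\Q)$ is torsion, and
$$\cH_3(\Q)\cong\bigoplus_{p\geq5\ \text{prime}}\Z\Big/\frac{p^2-1}{24}.$$
\end{example}

For geometric fields the sequence is also exact on the left. Write $\Q/\Z(2)$ for the union of the groups $\mu_r^{\otimes2}$ with $r$ prime to the characteristic.

\begin{corollary}\label{cor:geom}
If $F$ contains an algebraically closed field, there is a natural exact sequence
$$0\to\Q/\Z(2)\otimes K^M_{m-2}(F)\to H^{m-1,m}(F)\to\cH_m(F)\to0.$$
\end{corollary}

We deduce Theorem \ref{th:main} from a finer result, in which the roots of unity are not lost. As in the extended Bloch groups of W.~Neumann \cite{Ne} and C.~Zickert \cite{Zi}, we replace $F^\times$ by a group of ``logarithms''. A \emph{chart} of a ring $R$ is a group $L=\{\pm1\}\times(\text{free abelian group})$ with a surjection $L\to R^\times$, $x\mapsto\bar x$, sending $-1$ to $-1$. Its kernel is denoted by $N$. The algebra $\La^*L$ is defined in the same way as $\La^*F^\times$. A \emph{Steinberg pair} is a pair $(x,y)\in L^2$ with $\bar x+\bar y=1$.

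\begin{definition}\label{def:G}
$G(R,L)=\bigoplus_{m\geq1}G_m(R,L)$ is the graded left $\La^*L$-module with generators $[n]$ of degree $1$, for $n\in N$, and $\{x,y\}$ of degree $2$, for Steinberg pairs $(x,y)$. The relations are:
\begin{enumerate}
\item[(G1)] $[nn']=[n]+[n']$ and $(-n)\cdot[n]=0$;
\item[(G2)] $\{x,yn\}=\{x,y\}+x\cdot[n]$;
\item[(G3)] $\{y,x\}=-\{x,y\}=\{x^{-1},-y/x\}$;
\item[(G4)] for Steinberg pairs $(x,x')$, $(y,y')$ and $z\in L$ with $\bar z=\bar x-\bar y$,
$$\{x,x'\}-\{y,y'\}+\Big\{\frac yx,\frac zx\Big\}-\Big\{\frac{yx'}{xy'},\frac z{xy'}\Big\}+\Big\{\frac{x'}{y'},\frac z{y'}\Big\}=0;$$
\item[(G5)] $(-x)\cdot\{x,y\}=0$.
\end{enumerate}
The linear map $\delta\colon G(R,L)\to\La^*L$ is given by $\delta[n]=n$ and $\delta\{x,y\}=x\wedge y$.
\end{definition}

Let $c$ be a generator of $H^{1,2}(\spec\Z)\cong\Z/24$.

\begin{theorem}\label{th:ext}
For every field $F$, every chart $L$ of $F$ and every $m\geq2$ there is a natural exact sequence
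$$0\to H^{m-1,m}(F)\big/c\cdot K^M_{m-2}(F)\to G_m(F,L)\xrightarrow{\delta}\La^mL\to K^M_m(F)\to0.$$
\end{theorem}

In particular the complex $G_m\to\La^mL$ computes $H^{m-1,m}(F)$ exactly after inverting $6$. We do not give a presentation of the remaining subgroup $c\cdot K^M_{m-2}(F)$, and we prove nothing about Conjecture \ref{conj} in degrees $j\leq m-2$. Our maps are constructed independently of those in \cite{Su} and \cite{Bo}, and we do not compare them.

\subsection{The idea of the proof}
The proof in \cite{Bo} uses norm maps to pass to an algebraically closed field, and this step loses the torsion. We use no norm maps.

A chart defines a point $\spec F\to\TT_L$ of a torus over $\Z$. Let $P_m(F,L)$ be the motivic cohomology of $\TT_L$ relative to this point, in degree $m$ and weight $m$. The sequence of Theorem \ref{th:ext} holds for $P_m$ almost by definition. We construct a map $\theta\colon G_m\to P_m$ and prove by induction on $m$ that it is bijective. There are two steps.

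First, the kernel and the cokernel of $\theta$ for $F(t)$ come from $F$. This is an integral version of the argument of Rudenko \cite{Ru}, which in turn follows Milnor \cite{Mi}. The filtration by degree, the use of Suslin's theorem in weight two and the idea of a co-residue map are taken from \cite{Ru}. It is important that the induction runs over all charts, because polynomials of small degree form a chart of a residue field.

Second, by another theorem of Suslin \cite{Su2}, motivic cohomology is acyclic on semilocal simplices. (These simplices are applied to Milnor $K$-theory in \cite{Ga}.) So an element of $\ker\theta$ is the difference of two values of an element on a line, and the image of the latter in $P_m$ bounds a triangle. A reciprocity law on the plane shows that the difference is zero. This law plays the role of the two-dimensional reciprocity law of \cite{Bo}.

\subsection{The structure of the paper}
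Section \ref{sec:prel} collects the results that we quote. Section \ref{sec:G} studies the module $G$, and Section \ref{sec:theta} constructs $\theta$. The two steps above are carried out in Sections \ref{sec:HI} and \ref{sec:simplex}. The statements of this introduction are proved in Section \ref{sec:proof}.

\section{List of notations}
\begin{itemize}
\item $L$, $N$ -- a chart and its kernel; $L(R)$ -- the standard chart (Section \ref{sub:charts}).
\item $G_m(R)$, $P_m(R)$ -- the groups $G_m(R,L)$, $P_m(R,L)$ for $L=L(R)$.
\item $\cH_m(F)$, $\hH_m(F)$ -- the kernels of $\delta$ on $\B(F,m)$ and on $G_m(F,L)$.
\item $\cK_m(F)$ -- the kernel of $\hH_m(F)\to\cH_m(F)$.
\item $\mu_F$ -- the roots of unity in $F$; $h=|\mu_F/\{\pm1\}|$ when $F$ is finitely generated.
\item $B(F)$, $c_F$ -- the Bloch group and its constant element (Section \ref{sub:bloch}).
\item $\partial$, $s$ -- residue and specialization maps.
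\item $R_i$ -- the semilocal ring of the simplex $\Delta^i_F=\{t_0+\dots+t_i=1\}$ at its vertices.
\item $g\cdot u=(-1)^{\deg g}\,u\cdot g$ for $u\in L$ and $g$ in a graded $\La^*L$-module.
\end{itemize}

\section{Preliminary definitions and lemmas}\label{sec:prel}

\subsection{Charts}\label{sub:charts}
The group $L$ is written multiplicatively, and $(-x)$ means $(-1)x$. In $\La^*L$ we have $x\wedge y=-y\wedge x$. Also $\La^m\{\pm1\}=\Z/2$ for $m\geq1$, and
$$\La^*(L\times z^\Z)=\La^*L\oplus\La^*L\wedge z,$$
where both summands are free of rank one over $\La^*L$. We define the $\La^*L$-linear map $\partial\colon\La^*(L\times z^\Z)\to\La^*L$ by $\partial(\omega+\omega'\wedge z)=\omega'$.

A morphism of charts over a ring map is a compatible homomorphism preserving $-1$. The \emph{standard chart} $L(R)$ is the product of $\{\pm1\}$ and the free abelian group on $R^\times\setminus\{1\}$. As a group it is a functor of the pointed set $(R^\times,1)$.

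\begin{lemma}\label{lem:formal}
Let $L=L_1\times D$, where $-1\in L_1$ and $D$ is free abelian. Let $M$ be the $\La^*L$-module generated by symbols $[z]$, $z\in D$, subject to (G1). Then $[z]\mapsto z$ identifies $M$ with the ideal generated by $D$.
\end{lemma}

\begin{proof}
Relation (G1) gives $z\cdot[z']=-z'\cdot[z]$ and $z\cdot[z]=(-1)\cdot[z]$. Choose an ordered basis $(z_i)$ of $D$. Then $M$ is spanned over $\La^*L_1$ by the elements $z_{i_1}\wdw z_{i_{k-1}}\cdot[z_{i_k}]$ with $i_1<\dots<i_k$. Their images form a basis of the ideal.
\end{proof}

Consider an expression $\sum u_i\cdot[v_i]$, where the $u_i$ are monomials in $-1$ and two sets of variables, and the $v_i$ are monomials in the second set. We call the identity $\sum u_i\cdot[v_i]=0$ \emph{formal} if $\sum u_i\wedge v_i=0$ for independent variables. By Lemma \ref{lem:formal}, a formal identity holds whenever the symbols $[v]$ satisfy (G1).

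\subsection{The Bloch group}\label{sub:bloch}
Let $|F|\geq4$. Let $\mathfrak p(F)$ be generated by symbols $\{a\}$, $a\ne0,1$, subject to the five-term relation only. The Bloch group $B(F)$ is the kernel of the map $\{a\}\mapsto a\otimes(1-a)$ from $\mathfrak p(F)$ to $F^\times\otimes F^\times/(a\otimes b+b\otimes a)$. We use the following facts.
\begin{enumerate}
\item[(B1)] The element $c_F=\{a\}+\{1-a\}\in B(F)$ is independent of $a$ and is killed by $6$. The element $\{a\}+\{1/a\}$ is killed by $2$ and maps to $a\otimes(-a)$ \cite[\S1]{Su}. Hence $\cH_2(F)$ is the quotient of $B(F)$ by a torsion subgroup containing $c_F$.
\item[(B2)] There is a natural exact sequence $0\to\tilde\mu_F\to K_3^{\rm ind}(F)\to B(F)\to0$ \cite[Theorem 5.2]{Su}, \cite[Corollary 7.5]{Hu}, \cite[Theorem 6.1]{CH}. For finitely generated $F$ the group $\tilde\mu_F$ has order $4h$, or $h$ in characteristic $2$.
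\item[(B3)] If $F$ is infinite, then $B(F)\to B(F(t))$ is bijective \cite[\S5]{Su}.
\item[(B4)] The element $c_\Q$ has order $6$ \cite[\S1]{Su}. The group $B(\FF_q)$ is cyclic of order $(q+1)/2$ for odd $q$ and $q+1$ for even $q$, and $c_{\FF_q}$ generates its subgroup of elements killed by $6$. See \cite[\S7, Lemma 7.11]{Hu}, and also \cite{CH} for characteristics $2$ and $3$.
\item[(B5)] For any field, $K_3^{\rm ind}(F)\cong H^{1,2}(F)$. This group injects under field extensions, and its torsion is $H^0(F,\Q/\Z(2))$ \cite{Le,MS}. For finitely generated $F$ the torsion is cyclic of finite order $w_2$, prime to the characteristic.
\end{enumerate}

\begin{lemma}\label{lem:cF}
Let $F$ be finitely generated, $|F|\geq4$. If a prime $\ell\in\{2,3\}$ differs from the characteristic and does not divide $h$, then $\ell$ divides the order of $c_F$.
\end{lemma}

\begin{proof}
Put $k=\Q$ in characteristic zero and $k=\FF_{p^5}$ in characteristic $p$. The compositum $F'=Fk$ has degree $1$ or $5$ over $F$. So the hypothesis on $\ell$ holds for $F'$ and for $k$, and the groups $\tilde\mu_k$, $\tilde\mu_{F'}$ have the same $\ell$-part. By (B2) and (B5) the map $B(k)\to B(F')$ is injective on $\ell$-primary torsion. By (B4) the order of $c_k$ is divisible by $\ell$. Hence so are the orders of $c_{F'}$ and $c_F$.
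\end{proof}

\subsection{Motivic cohomology}
We use Spitzweck's motivic ring spectrum over $\Z$ \cite{Sp}. It assigns to a scheme $X$ spectra $\Z(m)(X)$, contravariant in $X$, with cohomology groups $H^{j,m}(X)$ and a graded commutative product. The theory is homotopy invariant and commutes with filtered colimits of rings. For essentially smooth schemes over $\Z$ or over a field it is the usual motivic cohomology. A unit defines a class in $H^{1,1}$. We need four facts.
\begin{enumerate}
\item[(M1)] $H^{j,m}(\Z)=0$ for $j>m$, and $\bigoplus_mH^{m,m}(\Z)=\La^*\{\pm1\}$. Further, $H^{m-1,m}(\Z)=0$ for $m\ne2$, and $H^{1,2}(\Z)=\Z/24$. See \cite[Theorem 10.1]{KRO}. The vanishing of $H^{2,3}(\Z)$ rests on $K_4(\Z)=0$ \cite{Ro}.
\item[(M2)] Let $X$ be smooth over $\Z$, and let $Y$ be the complement in $\mathbb A^1_X$ of disjoint sections $t=f_i$. Then $H^{*,*}(Y)$ is a free $H^{*,*}(X)$-module on $1$ and the classes of $t-f_i$. This follows from the localization sequence.
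\item[(M3)] If $F$ is infinite, then $H^{j,m}(R_i)=0$ for $j>m$, and $H^{m,m}(R_i)$ is generated by products of units \cite{EM,Ke}.
\item[(M4)] If $F$ is infinite and $m\geq1$, the realization of the simplicial spectrum $\Z(m)(R_\bullet)$ is zero \cite[\S2]{Su2}. For $m=1$ this says that the simplicial group $R_\bullet^\times$ is acyclic.
\end{enumerate}

\section{The module $G$}\label{sec:G}
In this section $F$ is a field with a chart $L$. One checks directly that $\delta$ kills the relations (G1)--(G5), also when the letters in them are independent variables. The cokernel of $\delta\colon G_m(F,L)\to\La^mL$ is $K^M_m(F)$.

\subsection{A commutation rule}
\begin{lemma}\label{lem:comm}
For homogeneous $g,g'\in G(F,L)$ we have $\delta(g)\cdot g'=(-1)^{\deg g\deg g'}\delta(g')\cdot g$.
\end{lemma}

\begin{proof}
It is enough to treat generators. For $[n]$ and $[n']$ the claim follows from (G1). By (G2) and (G3) we have $\{xn,y\}=\{x,y\}-y\cdot[n]$. Multiplying by $(-xn)$ and using (G5) and (G1), we obtain $n\cdot\{x,y\}=x\wedge y\cdot[n]$.

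Now take $\{x,x'\}$ and $\{y,y'\}$. If $\bar x=\bar y$, they differ by an element of $L\cdot[N]$, and the claim follows from the previous cases. Otherwise put $\alpha=y/x$, $\beta=x'/y'$ and
$$\omega=(-\alpha)\wedge(-\beta)=(-\alpha\beta)\wedge(-\beta).$$
By (G5), $\omega$ kills the last three terms of (G4). Hence $\omega\cdot\{x,x'\}=\omega\cdot\{y,y'\}$. The elements $(-x)$ and $(-x')$ kill $\{x,x'\}$, so the left side equals $-y\wedge y'\cdot\{x,x'\}$. In the same way the right side equals $-x\wedge x'\cdot\{y,y'\}$.
\end{proof}

\begin{lemma}\label{lem:chart}
The group $\hH_m(F)=\ker(\delta\colon G_m(F,L)\to\La^mL)$ is independent of $L$ and is a functor of $F$.
\end{lemma}

\begin{proof}
Let $L'=L\times D$, where $D$ is free and maps to $1$. By (G2), (G3) and Lemma \ref{lem:comm}, the module $G(F,L')$ is the sum of $G(F,L)$ and the submodule generated by $[D]$. The projection $L'\to L$ shows that the sum is direct. By Lemma \ref{lem:formal} the second summand maps isomorphically onto the ideal $(D)$, which is complementary to $\La^*L$. So $L\to L'$ induces an isomorphism on $\ker\delta$.

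Now let $F_1\subset F_2$ be fields with charts $L_1,L_2$. Form the chart $L_3=(L_1\times L_2)/(-1,-1)$ of $F_2$. After a change of basis, $L_2\to L_3$ is of the type just considered. Every morphism $L_1\to L_2$ is the composite of $L_1\to L_3$ and a retraction $L_3\to L_2$. Hence all these morphisms induce the same map on $\ker\delta$. The lemma follows.
\end{proof}

\subsection{Comparison with the polylogarithmic complex}
Let $I\subset G(F,L)$ be the submodule generated by $[N]$. By Lemma \ref{lem:comm}, $N$ acts as zero on $G/I$. Comparing presentations, we get $G_m/I_m=\B(F,m)$ for $m\geq2$. Moreover $\delta(I)$ is the kernel of $\La^*L\to\La^*F^\times$. So there is an exact sequence
\begin{equation}\label{eq:K}
0\to\cK_m(F)\to\hH_m(F)\to\cH_m(F)\to0,\qquad\cK_m(F)=I_m\cap\ker\delta.
\end{equation}

\begin{lemma}\label{lem:K}
We have $\cK_m(F)=\La^{m-2}L\cdot\cK_2(F)$, and $\cK_2(F)$ is torsion. If $F$ is finitely generated, then $\cK_2(F)$ is cyclic of order dividing $h/\gcd(6,h)$.
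\end{lemma}

\begin{proof}
Passing to a colimit, we may assume that $F$ is finitely generated. Then $F^\times=\mu_F\times D$ with $D$ free. Take $L=L_1\times D$ with $L_1=\{\pm1\}\times\zeta^\Z$, where $\bar\zeta$ generates $\mu_F$. Put $n=-\zeta^h$ and $g=\gcd(2,h)$. The group $N$ is generated by $n$, together with $-1$ in characteristic $2$.

Write $\rho\in\La^1L$ for the class of $-1$. For $i\geq2$ the group $\La^iL_1$ has the $\FF_2$-basis $\rho^i,\rho^{i-1}\zeta$, and $\zeta\wedge\zeta=\rho\zeta$. It follows that the annihilator of $n=\rho+h\zeta$ in $\La^*L_1$ is generated by $g\zeta$. The same holds in $\La^*L$, which is free over $\La^*L_1$. So in characteristic different from $2$ the module $\cK_*(F)$ is generated by $\tau=g\,\zeta\cdot[n]$.

This is also true in characteristic $2$, where $g=1$. Let $\xi=\alpha\cdot[n]+\beta\cdot[-1]$ satisfy $\delta\xi=0$. Reducing modulo $\rho$ shows that $\alpha$ lies in the ideal $(\zeta,\rho)$. Since $\rho\cdot[n]=-n\cdot[-1]$, after subtracting a multiple of $\tau$ we may assume $\alpha=0$. Then $\beta\rho=0$, so $\beta$ is divisible by $2$ and $\xi=0$.

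We have $(h/g)\tau=(-n)\cdot[n]=0$. Suppose that $3\mid h$, and put $u=\zeta^{2h/3}$. Then $\bar u$ is a primitive cube root of unity, and $x=-u$, $y=-u^{-1}$ form a Steinberg pair. By (G3) and (G2),
$$\{y,x\}=\{x^{-1},-y/x\}=\{y,xu^{-3}\}=\{y,x\}-y\cdot[u^3].$$
Hence $2\,u\cdot[u^3]=0$. As $u^3=n^2$, this means $(8h/3g)\tau=0$. Therefore $(h/3g)\tau=0$.
\end{proof}

\begin{lemma}\label{lem:wt2}
Let $F$ be infinite. Give $F(t)$ the chart $L\times D$, where $D$ is free on the monic irreducible polynomials. If $\xi\in G_2(F(t),L\times D)$ and $\delta\xi\in\La^2L$, then $\xi$ comes from $G_2(F,L)$.
\end{lemma}

\begin{proof}
The map $K^M_2(F)\to K^M_2(F(t))$ is injective, so we may assume $\delta\xi=0$. By (B1), (B3) and \eqref{eq:K} we may further assume $\xi\in I_2$. The kernel of the chart $L\times D$ is $N$. So $\xi=\xi_0+\sum_pp\cdot[n_p]$, where $\xi_0$ comes from $F$ and $p$ runs over the basis of $D$. The equation $\delta\xi=0$ forces $n_p=1$ for all $p$.
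\end{proof}

\section{The map $\theta$}\label{sec:theta}

\subsection{Relative motivic cohomology}
Let $L$ be a chart of a ring $R$. Let $\TT_L$ be the spectrum of $\Z[L]/([-1]+1)$. This is a Laurent polynomial ring with unit group $L$, and the chart is a map $\spec R\to\TT_L$. The element $x\wedge(-x)$ has zero class in $H^{2,2}(\mathbb G_{m,\Z})$, because by (M1) and (M2) this group injects into $K_2^M(\Q(x))$. So (M1) and (M2) give
\begin{equation}\label{eq:torus}
H^{j,m}(\TT_L)=0\ \ (j>m),\qquad H^{m,m}(\TT_L)=\La^mL,\qquad H^{m-1,m}(\TT_L)=c\cdot\La^{m-2}L.
\end{equation}

\begin{definition}
$P_m(R,L)$ is the $m$-th cohomology group of the fibre of $\Z(m)(\TT_L)\to\Z(m)(R)$.
\end{definition}

The sum $P(R,L)=\bigoplus_{m\geq1}P_m(R,L)$ is a $\La^*L$-module with a linear map $\delta$ to $\La^*L$. For a field, the long exact sequence reads
\begin{equation}\label{eq:P}
0\to H^{m-1,m}(F)/c\cdot K^M_{m-2}(F)\to P_m(F,L)\xrightarrow{\delta}\La^mL\to K^M_m(F)\to0.
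\end{equation}
In particular $P_1(F,L)=N=G_1(F,L)$.

\begin{proposition}
There is a $\La^*L$-linear map $\theta\colon G(R,L)\to P(R,L)$, natural in $(R,L)$, with $\delta\theta=\delta$.
\end{proposition}

\begin{proof}
Consider the three rings
$$\Z,\qquad\Z\Big[a,\frac1{a(1-a)}\Big],\qquad\Z\Big[a,b,\frac1{ab(1-a)(1-b)(a-b)}\Big]$$
with arbitrary charts. By (M2) the motivic cohomology of such a ring $R$ is generated by units over $H^{*,*}(\Z)$. Hence $H^{*,*}(\TT_L)\to H^{*,*}(R)$ is onto, and $\delta$ is injective on $P(R,L)$. Also $H^{2,2}(R)$ injects into $K_2^M$ of the fraction field. So for these rings there are unique elements $\theta[n]$ and $\theta\{x,y\}$ of $P(R,L)$ with $\delta$-images $n$ and $x\wedge y$.

For a general pair $(R,L)$, each generator of $G(R,L)$ comes from one of the first two rings, with the chart freely generated by $-1$ and the letters of the generator. Define $\theta$ on it by functoriality. In the same way each relation comes from one of the three rings. It holds there because it is killed by $\delta$.
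\end{proof}

By \eqref{eq:P}, Theorem \ref{th:ext} follows from the next statement.

\begin{theorem}\label{th:theta}
For every field $F$ and every chart $L$, the maps $\theta_m\colon G_m(F,L)\to P_m(F,L)$ are bijective.
\end{theorem}

The groups $G_m$ and $P_m$ have the same image in $\La^mL$. So the kernel and the cokernel of $\theta_m$ are those of the map
$$\hH_m(F)\to H^{m-1,m}(F)/c\cdot K^M_{m-2}(F).$$
In particular they do not depend on the chart.

\subsection{Residues and specializations}
Let $O$ be a localization of a smooth algebra over a field, and let $\varpi\in O$ be a prime element such that $k=O/\varpi$ is a field. Let $L$ be a chart of $O$ that maps onto $k^\times$, and let $L'=L\times\varpi^\Z$ be the induced chart of $O[1/\varpi]$. The map $\spec O\to\TT_L\times\mathbb A^1$ is transversal to $\TT_L\times0$. The two localization sequences therefore give an exact sequence
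\begin{equation}\label{eq:loc}
P_m(O,L)\to P_m(O[1/\varpi],L')\xrightarrow{\partial}P_{m-1}(k,L).
\end{equation}
Here we use that the purity equivalence \cite{MV} is natural on the level of spectra. Indeed, it is induced by the maps $O\leftarrow O[a,z]/(az-\varpi)\to k[z]$ given by $a=1$ and $a=0$, followed by the Thom class of $z$, and these are natural in $(O,\varpi)$. The pair $(O,k)$ is a limit of smooth pairs over the prime field, so purity applies to it.

With the appropriate choice of signs, $\partial$ is $\La^*L$-linear and commutes with $\delta$. It is compatible with localization of $O$, and it satisfies $\partial(\alpha\cdot\varpi)=\alpha|_k$ for $\alpha\in P(O,L)$.

Now suppose that $O$ is a discrete valuation ring, with fraction field $K$ and valuation $\nu$. We use standard charts and write $\nu(x)$ for $\nu(\bar x)$. The leading coefficient map $K^\times\to k^\times$, $u\varpi^i\mapsto u\bmod\varpi$, induces $\lambda\colon L(K)\to L(k)$. To the generators of $G(K)$ we assign the following elements of $G(k)$:
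\begin{equation}\label{eq:sp}
s[n]=[\lambda n],\qquad
s\{x,y\}=\begin{cases}
\{\lambda x,\lambda y\},&\nu(x)=\nu(y)=0,\\
\lambda x\cdot[\lambda y],&\nu(x)>0,\\
-\lambda y\cdot[\lambda x],&\nu(y)>0,\\
\lambda x\cdot[\lambda(-y/x)],&\nu(x)<0.
\end{cases}
\end{equation}
We extend $s$ to linear combinations of generators by the rule $s(u\cdot g)=\lambda u\cdot s(g)$.

\begin{lemma}\label{lem:spP}
There is a $\lambda$-semilinear map $s\colon P(K)\to P(k)$ which extends the reduction map $P(O)\to P(k)$ and satisfies $s\theta=\theta s$ on generators.
\end{lemma}

\begin{proof}
Write $L(K)=L\times\varpi^\Z$ with $L=\ker\nu$. Let $s(\alpha)$ be the image of $\partial(\alpha\cdot(-\varpi))$ under $\lambda\colon P(k,L)\to P(k)$. This map is semilinear because $\varpi\wedge(-\varpi)=0$, and it extends the reduction map. This gives the formulas for $[n]$ and for $\nu(x)=\nu(y)=0$. By (G3) it remains to treat $\nu(x)>0$. We omit $\theta$ from the notation.

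Let $x=u\varpi$ with $u\in L$. By (G5) we have $(-\varpi)\cdot\{x,y\}=-u\cdot\{x,y\}$. The element $\partial\{x,y\}\in P_1(k,L)$ is determined by its image under $\delta$, and so it equals $-[y]$. Hence $s\{x,y\}=\lambda x\cdot[\lambda y]$.

Now let $(y,y')$ be a Steinberg pair with $\nu(y)\geq2$. Apply (G4) with $\nu(x)=1$, so that $\nu(z)=1$. By induction on $\nu(y)$, the formula holds for the four terms other than $\{y,y'\}$. The formula for $\{y,y'\}$ then becomes a formal identity in the variables $\lambda x,\lambda y$ and $\lambda x',\lambda y',\lambda(z/x)$. It holds because $\delta$ kills (G4).
\end{proof}

\begin{lemma}\label{lem:spG}
Formulas \eqref{eq:sp} define a homomorphism $G_2(K)\to\B_2(k)$. If $\theta_2$ is injective for $k$, they define a map $s\colon G(K)\to G(k)$.
\end{lemma}

\begin{proof}
The first map is induced by the usual specialization $\B_2(K)\to\B_2(k)$. It sends $\{a\}$ to the symbol of the reduction of $a$, with $\{0\}=\{1\}=\{\infty\}=0$. To see that it is well defined, write the five-term relation as the alternating sum of the cross-ratios of five points. The symbol of a cross-ratio is alternating in the four points. If all five cross-ratios degenerate, there is nothing to check. Otherwise, after a projective transformation, four of the points have distinct reductions. If the fifth reduction is different from these, we get a five-term relation over $k$. If not, two terms cancel and the other three vanish.

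For the second claim, the relations (G1)--(G4) have degree at most $2$, so they are respected by Lemma \ref{lem:spP}. Relation (G5) is respected because $\lambda(-x)$ kills each of the four expressions in \eqref{eq:sp}.
\end{proof}

\section{Homotopy invariance}\label{sec:HI}
In this section $F$ is infinite and $K=F(t)$. We prove the following.

\begin{theorem}\label{th:HI}
Let $m\geq2$, and assume that $\theta_{m-1}$ is bijective for all finite extensions of $F$. Then:
\begin{enumerate}
\item[(a)] $P_m(K)$ is generated by the images of $P_m(F)$ and $G_m(K)$;
\item[(b)] every element of the kernel of $\theta_m$ for $K$ comes from $G_m(F)$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:chart} and \eqref{eq:P} we may choose the charts freely. Let $L_0$ be a chart of $F$ with kernel $N$. Let $L_K=L_0\times D$, with $D$ free on the monic irreducible polynomials. Its kernel is again $N$.

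\subsection{The filtration}
Well-order the monic irreducible polynomials so that the degree is non-decreasing. Let $L_{<p}$ be generated by $L_0$ and the polynomials preceding $p$. Let $G^{<p}\subset G(K,L_K)$ be the $\La^*L_{<p}$-submodule generated by $[N]$ and $\delta^{-1}(\La^2L_{<p})$. Define $L_{\leq p}$ and $G^{\leq p}$ similarly. By Lemma \ref{lem:wt2}, $G^{<p}$ is the union of the image of $G(F,L_0)$ and the modules $G^{\leq q}$ with $q<p$.

Fix $p$, of degree $d$, and put
$$L=L_{<p},\qquad W=G^{\leq p}/G^{<p},\qquad E=F[t]/p.$$
Let $O$ be the localization of $F[t]$ at the polynomials preceding $p$, and let $U=O^\times$. The group $U$ contains all non-zero polynomials of degree $<d$. So $L$ is a chart both of $O$ and of $E$. Let $V$ be the kernel of $L\to E^\times$. In this section the bar denotes the image in $K$.

Call $v\in V$ \emph{simple} if $1-\bar v\in pU$. Call it \emph{basic} if $\bar v=A/(A-p)$ for a monic polynomial $A\in U$ of degree $d$. Basic elements are simple. Call a Steinberg pair $(x,y)$ of $(O,L)$ \emph{small} if $\bar x$ is a ratio of polynomials of degree $\leq d$.

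\begin{lemma}\label{lem:V}
The group $V$ is generated by $N$ and the basic elements.
\end{lemma}

\begin{proof}
Let $\sim$ denote congruence in $U$ modulo the subgroup generated by the images of the basic elements. For $f\in U$ let $r(f)$ be the polynomial of degree $<d$ congruent to $f$ modulo $p$. By definition $f\sim r(f)$ if $f\in U$ is a polynomial of degree $\leq d$. Such polynomials generate $U$. So it suffices to show that $gf\sim r(gf)$ for non-zero polynomials $f,g$ of degree $<d$.

We use induction on $k=\deg g$, the case $k=0$ being clear. There is a polynomial $g'\ne0$ of degree $<k$ such that $f'=r(g'f)$ has degree $\leq d-k$, since this imposes $k-1$ linear conditions on $k$ coefficients. Then
$$g'gf\sim gf'\sim r(g'gf)\sim g'\,r(gf).$$
The outer steps use the induction hypothesis, and the middle step uses $\deg gf'\leq d$. Cancel $g'$.
\end{proof}

The map $\partial\delta\colon W_2\to L$ is injective by the definition of the filtration. Its image lies in $V$, because the tame symbol kills Steinberg relations. It sends $[n]\cdot p$ to $n$. If $v$ is simple and $(v,pu)$ is a Steinberg pair with $u\in L$, it sends $\{v,pu\}$ to $v$. By Lemma \ref{lem:V} we obtain $W_2\cong V$. We denote the inverse isomorphism by $v\mapsto\la v$.

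By (G3) and (G5), the element $(-pu)$ kills $\{v,pu\}$. So in $W_3$ we have
\begin{equation}\label{eq:pv}
p\cdot\{v,pu\}=-(-u)\cdot\la v.
\end{equation}
We have also shown that $G^{\leq p}_2$ is generated by $G^{<p}_2$, the elements $[n]\cdot p$ and the symbols $\{v,pu\}$ with $v$ basic. Induction along the well-ordering now gives:
\begin{equation}\label{eq:gen}
G_2^{<p}\text{ is generated by }L\cdot[N]\text{ and the symbols of small pairs.}
\end{equation}

\subsection{The co-residue map}
\begin{proposition}\label{prop:psi}
There is a surjective $\La^*L$-linear map $\psi\colon G(E,L)\to W$ of degree one such that $\psi[v]=\la v$ for $v\in V$ and $\psi\{x,y\}=p\cdot\{x,y\}$ for small pairs $(x,y)$.
\end{proposition}

We need two lemmas. The first one says that the elements $\la v$ satisfy (G1).

\begin{lemma}\label{lem:quad}
For all $v\in V$ we have $(-v)\cdot\la v=0$ in $W_3$.
\end{lemma}

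\begin{proof}
Put $Q(v)=(-v)\cdot\la v$. Then $Q(vv')-Q(v)-Q(v')=v\cdot\la{v'}+v'\cdot\la v$ is bilinear. By (G1) and (G5), $Q$ vanishes on $N$ and on simple elements. Let $v,v'$ be two of the generators from Lemma \ref{lem:V}. We claim that $v/v'$ is simple or lies in $N$. This is clear if one of them lies in $N$. For basic elements it follows from
$$1-\frac{A(A'-p)}{A'(A-p)}=\frac{p\,(A-A')}{A'(A-p)},\qquad\deg(A-A')<d.$$
So $Q$ vanishes on $v$, on $1/v'$ and on $v/v'$, and the bilinear form is zero. Thus $Q$ is additive and vanishes on generators.
\end{proof}

Let $(x,y)$ be a Steinberg pair of $(E,L)$. A \emph{lift} of it is a Steinberg pair $(x_0,y_0)$ of $(O,L)$ with $x/x_0,\,y/y_0\in V$. Small lifts exist, because we may take for $\bar x_0$ a polynomial of degree $<d$. Put
$$\varepsilon(x,y;x_0,y_0)=x\cdot\la{y/y_0}-y_0\cdot\la{x/x_0}\in W_3.$$
The corresponding exterior expression is $x\wedge y-x_0\wedge y_0$. By Lemma \ref{lem:quad} we may apply formal identities to the symbols $\la v$. In particular,
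$$\varepsilon(x,y;x_1,y_1)=\varepsilon(x,y;x_0,y_0)+\varepsilon(x_0,y_0;x_1,y_1).$$

\begin{lemma}\label{lem:lift}
The element $\psi\{x,y\}=p\cdot\{x_0,y_0\}+\varepsilon(x,y;x_0,y_0)\in W_3$ does not depend on the small lift $(x_0,y_0)$.
\end{lemma}

\begin{proof}
It suffices to compare a small lift $(x_0,y_0)$ with a lift $(x_1,y_1)$ for which $\bar x_1$ is a polynomial of degree $<d$. We must show that
$$p\cdot\{x_0,y_0\}-p\cdot\{x_1,y_1\}=\varepsilon(x_0,y_0;x_1,y_1).$$
If $\bar x_0=\bar x_1$, this follows from (G2) and (G3). Otherwise write $\bar x_0=A/B$ in lowest terms, so that $A,B\in U$. The polynomial $A-\bar x_1B$ is divisible by $p$ and has degree $<2d$. Hence $\bar x_0-\bar x_1=p\bar u$ for some $u\in L$.

Put $\alpha=x_1/x_0$ and $\beta=y_0/y_1$; these lie in $V$. Relation (G4) gives
$$\{x_0,y_0\}-\{x_1,y_1\}=-\Big\{\alpha,\frac{pu}{x_0}\Big\}+\Big\{\alpha\beta,\frac{pu}{x_0y_1}\Big\}-\Big\{\beta,\frac{pu}{y_1}\Big\}.$$
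Multiply by $p$ and apply \eqref{eq:pv}. The result is
$$\Big(-\frac u{x_0}\Big)\cdot\la\alpha-\Big(-\frac u{x_0y_1}\Big)\cdot\la{\alpha\beta}+\Big(-\frac u{y_1}\Big)\cdot\la\beta=y_1\cdot\la\alpha+x_0\cdot\la\beta,$$
which equals $\varepsilon(x_0,y_0;x_1,y_1)$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:psi}]
We check the relations. Relation (G1) is Lemma \ref{lem:quad}, and (G2) is immediate from the definition of $\varepsilon$. The substitutions in (G3) preserve small lifts. So (G3) follows from the same relation over $K$ and a formal identity for the terms $\varepsilon$.

Consider (G4), for two distinct elements $a,b\in E\setminus\{0,1\}$. By a dimension count they are the classes of fractions $f/g$ and $f'/g'$ with
$$\deg f,\ \deg f'\leq\lfloor d/2\rfloor,\qquad\deg g,\ \deg g'\leq\lfloor(d-1)/2\rfloor.$$
The polynomials $f,g,g-f,f',g',g'-f'$ and $fg'-f'g$ are non-zero and have degree $<d$, so they lie in $U$. The arguments of the five-term relation are
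$$\frac fg,\qquad\frac{f'}{g'},\qquad\frac{f'g}{fg'},\qquad\frac{f'(g-f)}{f(g'-f')},\qquad\frac{g'(g-f)}{g(g'-f')},$$
and all of them have degree $\leq d$. So the five letters of (G4) can be changed by elements of $V$ in such a way that the five resulting pairs are small lifts. Their symbols satisfy (G4) over $K$. The alternating sum of the five terms $\varepsilon$ vanishes by a formal identity.

For (G5), let $(x_0,y_0)$ be a small lift of $(x,y)$, and put $v=x/x_0$. Using (G5) over $K$ and Lemma \ref{lem:quad}, we find
$$(-x)\cdot\psi\{x,y\}=v\wedge p\cdot\{x_0,y_0\}-x_0\wedge y_0\cdot\la v.$$
Let $\xi\in G_2^{\leq p}$ represent $\la v$. Then $\delta\xi\equiv v\wedge p$ modulo $\La^2L$. So the right side is the class of $\delta\xi\cdot\{x_0,y_0\}-\delta\{x_0,y_0\}\cdot\xi$. This is zero by Lemma \ref{lem:comm}.

It remains to prove surjectivity. As a $\La^*L$-module, $W$ is generated by $W_2$ and the image of $p\cdot G_2^{\leq p}$. We have $W_2=\psi[V]$. The group $G_2^{\leq p}$ is generated by $L_{\leq p}\cdot[N]$, the symbols of small pairs and the symbols $\{v,pu\}$. Multiplied by $p$, the first kind lies in $L\cdot W_2$, and the second lies in the image of $\psi$ by definition. The third lies in $L\cdot W_2$ by \eqref{eq:pv}.
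\end{proof}

\begin{proof}[The proof of Theorem \ref{th:HI}]
(a) The module $G(E,L)$ is generated by the symbols $[v]$, with $v$ basic or in $N$, and the symbols of small pairs. Their images under $\theta$ are the residues of the elements $\theta\{v,pu\}$, $\theta([n]\cdot p)$ and $\theta(p\cdot\{x,y\})$ of $P(O[1/p],L_{\leq p})$. Since $\theta_{m-1}$ is surjective for $E$, sequence \eqref{eq:loc} shows that $P_m(O[1/p],L_{\leq p})$ is generated by the image of $P_m(O,L)$ and the image of $\theta$. Now use induction along the well-ordering. It starts with $P_m(F[t],L_0)=P_m(F,L_0)$, and $P_m$ commutes with filtered colimits.

(b) Let $L''\subset L_K$ be the kernel of the valuation at $p$, and let $\partial\colon P_m(K,L_K)\to P_{m-1}(E,L'')$ be the residue. By \eqref{eq:gen} the map $\partial\theta$ kills $G^{<p}$, so it is defined on $W$. On the generators listed in (a) we see that $\partial\theta\psi$ is the composite
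$$G_{m-1}(E,L)\xrightarrow{\theta}P_{m-1}(E,L)\to P_{m-1}(E,L'').$$
The first map is injective by assumption. The second is injective because there is a morphism of charts $L''\to L$ of $E$ which is the identity on $L$. As $\psi$ is surjective, $\partial\theta$ is injective on $W_m$.

So an element of $\ker\theta_m$ that lies in $G^{\leq p}$ already lies in $G^{<p}$. If it did not come from $G_m(F,L_0)$, the least such $p$ would give a contradiction.
\end{proof}

\section{Semilocal simplices and a reciprocity law}\label{sec:simplex}
In this section $F$ is infinite, $m\geq2$, and all charts are standard. Thus $G_m(R_\bullet)$ and $P_m(R_\bullet)$ are simplicial abelian groups. The face map $d_i$ is restriction to $t_i=0$.

\subsection{Two homotopy groups}
\begin{proposition}\label{prop:pi}
\begin{enumerate}
\item[(a)] The map $\theta\colon\pi_0G_m(R_\bullet)\to\pi_0P_m(R_\bullet)$ is bijective.
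\item[(b)] The group $\pi_1P_m(R_\bullet)$ is zero for $m\geq3$ and is killed by $24$ for $m=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (M4) the simplicial group $R_\bullet^\times$ is contractible. Being a Kan complex, it is simplicially homotopy equivalent to a point, as a pointed simplicial set. Functors preserve simplicial homotopies. Hence the realization of $\Z(m)(\TT_{L(R_\bullet)})$ is $\Z(m)(\Z)$, and $\pi_0\La^*L(R_\bullet)=\La^*\{\pm1\}$.

Let $C_i$ be the fibre of $\Z(m)(\TT_{L(R_i)})\to\Z(m)(R_i)$. By (M4) the realization of $C_\bullet$ is also $\Z(m)(\Z)$. By \eqref{eq:torus} and (M3), $C_i$ has no cohomology in degrees $>m$. So there is a first quadrant spectral sequence
$$\pi_aH^{m-b}(C_\bullet)\Longrightarrow H^{m-a-b,m}(\Z).$$
It shows that $\delta\colon\pi_0P_m(R_\bullet)\to\La^m\{\pm1\}=\Z/2$ is bijective, and that $\pi_1P_m(R_\bullet)$ is a quotient of $H^{m-1,m}(\Z)$. Now (b) follows from (M1).

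For (a), let $N_\bullet$ be the kernel of $L(R_\bullet)\to R_\bullet^\times$. Then $\pi_0N_\bullet=\pi_0L(R_\bullet)=\{\pm1\}$. For $a,b\in F\setminus\{0,1\}$, the function $f=at_0+bt_1$ and the function $1-f$ are units of $R_1$. So in $\pi_0G(R_\bullet)$ all symbols $\{x,y\}$ are equal modulo the submodule generated by $[N]$. By (G4) they all lie in this submodule.

Hence $\pi_0G(R_\bullet)$ is generated over $\La^*\{\pm1\}$ by $\pi_0N_\bullet$. So $\pi_0G_m(R_\bullet)$ has order at most $2$, and $\delta$ maps it onto $\La^m\{\pm1\}$. This proves (a).
\end{proof}

\subsection{The reciprocity law}
Put $M=\B_2(F)$ if $m=2$ and $M=G_m(F)$ if $m\geq3$. In the second case we assume that $\theta_2$ is injective for $F$. Let $s_0$ and $s_\infty$ be the specializations of $F(u)$ for the uniformizers $u$ and $1/u$. By Lemma \ref{lem:spG} we have a homomorphism
$$\cD=s_0-s_\infty\colon G_m(F(u))\to M,$$
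which vanishes on the image of $G_m(F)$. We embed $R_1$ in $F(u)$ by $u=t_0/t_1$. Then $s_0$ and $s_\infty$ extend $d_0$ and $d_1$.

\begin{proposition}\label{prop:rec}
Assume that $\theta_m$ is surjective for all infinite fields and that Theorem \ref{th:HI}(b) holds for $F$. Then $\cD$ factors through a map $\cD\colon P_m(F(u))\to M$, and
$$\cD(d_0\eta-d_1\eta+d_2\eta)=0\qquad\text{for all }\eta\in P_m(R_2).$$
\end{proposition}

\begin{proof}
The factorization follows at once from the assumptions, and the resulting map vanishes on the image of $P_m(F)$. Let $K$ be the fraction field of $R_2$. Choose a linear combination $\xi$ of generators of $G(K)$ with $\theta\xi=\eta$ in $P_m(K)$.

Let $X\cong\Z^2$ be the lattice of monomials of degree zero in $t_0,t_1,t_2$. Orient it by the basis $(t_0/t_2,\,t_1/t_2)$. The field $K$ is the fraction field of $F[X]$. A non-zero linear form $w\colon X\to\mathbb R$ defines a valuation $\nu_w$ of $K$ by
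$$\nu_w\Big(\sum a_\chi\chi\Big)=\min\{w(\chi):a_\chi\ne0\}.$$

If $w$ is injective, the coefficient of the lowest monomial defines a homomorphism $\lambda_w\colon K^\times\to F^\times$. Applying \eqref{eq:sp} with $\nu_w$ and $\lambda_w$ to the expression $\xi$, we get an element $f(w)\in M$. Only finitely many monomials occur in $\xi$. So finitely many rational directions cut the circle of directions into arcs on which $f$ is constant.

If $w$ is integral and primitive, choose an oriented basis $(\varpi_w,u_w)$ of $X$ with $w(\varpi_w)=1$ and $w(u_w)=0$. Then $\nu_w$ is discrete, with uniformizer $\varpi_w$ and residue field $F(u_w)$. Applying \eqref{eq:sp} to $\xi$ gives $\xi_w\in G_m(F(u_w))$. By Lemma \ref{lem:spP}, $\theta\xi_w$ is the specialization of $\eta$.

Define $w'$ by $w'(\varpi_w)=0$ and $w'(u_w)=1$. For small irrational $\epsilon>0$, the form $w\pm\epsilon w'$ orders the monomials of $\xi$ first by $w$ and then by $\pm w'$. Inspecting the four cases of \eqref{eq:sp}, we get
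$$f(w+\epsilon w')=s_0\xi_w,\qquad f(w-\epsilon w')=s_\infty\xi_w.$$
So $\cD\xi_w$ is the jump of $f$ at $w$. The jumps around the circle add up to zero, and therefore
\begin{equation}\label{eq:sum}
\sum_w\cD\xi_w=0.
\end{equation}

Three of the valuations $\nu_w$ are the orders of vanishing along the lines $t_i=0$. Any other $\nu_w$ with $w$ integral is centred at a vertex of the triangle. Its ring then contains $R_2$, and the reduction map on $R_2$ takes values in $F$. So $\theta\xi_w$ comes from $P_m(F)$, and $\cD\xi_w=0$.

For the line $t_i=0$ we have $\theta\xi_w=d_i\eta$ and $u_w=t_{i+1}/t_{i+2}$, with indices modulo $3$. In the coordinate of the $i$-th face, $u_w$ is $u$, $1/u$, $u$ for $i=0,1,2$ respectively. Thus \eqref{eq:sum} is the required identity.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

\subsection{The induction step}
\begin{lemma}\label{lem:step}
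Let $m\geq2$, and assume that $\theta_i$ is bijective for all fields and all $i<m$. Then $\theta_m$ is surjective for all fields. If $m\geq3$, it is injective for all fields. If $m=2$, its kernel is torsion for all infinite fields.
\end{lemma}

\begin{proof}
Let $F$ be infinite and $\alpha\in P_m(F)$. By Proposition \ref{prop:pi}(a), $\alpha$ is congruent modulo the image of $\theta$ to $(d_0-d_1)\beta$ for some $\beta\in P_m(R_1)$. By Theorem \ref{th:HI}(a), over $F(u)$ we have $\beta=\beta_0+\theta\xi$ with $\beta_0\in P_m(F)$. So
$$(d_0-d_1)\beta=(s_0-s_\infty)\theta\xi,$$
and this lies in the image of $\theta$ by Lemma \ref{lem:spP}. Thus $\theta_m$ is surjective for infinite fields. For a finite field $F$, apply $s_0$ and surjectivity for $F(u)$.

Let $F$ be infinite and $\xi_0\in\ker\theta_m$. By Proposition \ref{prop:pi}(a) we have $\xi_0=(d_0-d_1)\xi_1$ with $\xi_1\in G_m(R_1)$. Then $\theta\xi_1$ is a $1$-cycle of $P_m(R_\bullet)$, and $\cD(\theta\xi_1)$ is the image of $\xi_0$ in $M$.

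If $m\geq3$, this cycle is a boundary by Proposition \ref{prop:pi}(b). So $\xi_0=0$ by Proposition \ref{prop:rec}. If $m=2$, the same argument shows that $24\xi_0$ maps to zero in $\B_2(F)$. So $24\xi_0\in\cK_2(F)$, which is torsion by Lemma \ref{lem:K}.

Finally, let $F$ be finite and $m\geq3$. By Lemma \ref{lem:spG} the map $G_m(F)\to G_m(F(u))$ is split injective. So injectivity for $F$ follows from injectivity for $F(u)$.
\end{proof}

\subsection{Weight two}
\begin{proposition}\label{prop:two}
The map $\theta_2$ is bijective for every field $F$. The preimage of $\theta(\cK_2(F))$ in $H^{1,2}(F)$ is $T(F)$.
\end{proposition}

\begin{proof}
We may assume that $F$ is finitely generated. The map $\theta_1$ is bijective, so $\theta\colon\hH_2(F)\to H^{1,2}(F)/c$ is surjective by Lemma \ref{lem:step}. Let $e$ be the largest divisor of $24$ prime to the characteristic. The order of $c$ in $H^{1,2}(F)$ divides $e$, by (B5).

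For $F=\FF_2$ and $F=\FF_3$ we have $h=1$ and $\cH_2(F)=0$. Indeed, $\B_2(\FF_2)=0$, and $\B_2(\FF_3)$ is generated by $\{-1\}$, which is killed by $2$ and has non-zero image under $\delta$. So $\hH_2(F)=0$, and $H^{1,2}(F)$ is generated by $c$. Both claims follow.

Let $|F|\geq4$. The kernel of $\theta$ is torsion. This is Lemma \ref{lem:step} for infinite $F$, and for finite $F$ the group $\hH_2(F)$ is finite. Hence $\theta$ is surjective on torsion subgroups, and
$$|\hH_2(F)_{\rm tors}|=|\ker\theta|\cdot\frac{w_2}{{\rm ord}(c)}\geq|\ker\theta|\cdot\frac{w_2}e.$$
On the other hand, Lemma \ref{lem:cF} gives ${\rm ord}(c_F)\geq\gcd(6,e)/\gcd(6,h)$. So \eqref{eq:K}, Lemma \ref{lem:K}, (B1) and (B2) give
$$|\hH_2(F)_{\rm tors}|\leq\frac h{\gcd(6,h)}\cdot\frac{w_2}{|\tilde\mu_F|\cdot{\rm ord}(c_F)}\leq\frac{h\,w_2}{|\tilde\mu_F|\gcd(6,e)}=\frac{w_2}e.$$

Therefore all these inequalities are equalities. So $\ker\theta=0$, the class $c$ has order $e$, and $\cK_2(F)$ has order $h/\gcd(6,h)$. The preimage of $\theta(\cK_2(F))$ thus has order
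$$\frac{eh}{\gcd(6,h)}=\lcm(e,|\tilde\mu_F|).$$
This is the part of $\lcm(24,2|\mu_F|)$ prime to the characteristic. The torsion of $H^{1,2}(F)$ is cyclic, so this subgroup is $T(F)$.
\end{proof}

\subsection{The proof of Theorems \ref{th:main} and \ref{th:ext}}
Theorem \ref{th:theta} follows by induction from Proposition \ref{prop:two} and Lemma \ref{lem:step}. Together with \eqref{eq:P} it gives Theorem \ref{th:ext}.

Now compose the resulting surjection $H^{m-1,m}(F)\to\hH_m(F)$ with the surjection $\hH_m(F)\to\cH_m(F)$ of \eqref{eq:K}. Both maps commute, up to sign, with multiplication by units. By Lemma \ref{lem:K} and Proposition \ref{prop:two}, the kernel of the composite is
$$c\cdot K^M_{m-2}(F)+T(F)\cdot K^M_{m-2}(F)=T(F)\cdot K^M_{m-2}(F).$$
This proves Theorem \ref{th:main}. \qed

\subsection{The proof of Corollary \ref{cor:geom} and of the example}
Let $F$ contain the algebraic closure $k$ of the prime field. Then $T(F)=\Q/\Z(2)$ by (B5). By the norm residue theorem \cite{Vo},
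$$\Q/\Z(2)\otimes K^M_{m-2}(F)\cong H^{m-2}_{\text{\'et}}(F,\Q/\Z(m)),$$
and this is also motivic cohomology with torsion coefficients. Under this identification the first map of Theorem \ref{th:main} is the Bockstein map, up to sign. So its kernel is the sum of the images of the groups $H^{m-2,m}(F)\otimes\Q_\ell/\Z_\ell$, where $\ell$ is different from the characteristic.

These images vanish by the standard weight argument. A class in $H^{m-2,m}(F)$ comes from a smooth variety $Y$ over a finite extension of the prime field. Its image in $H^{m-2}_{\text{\'et}}(Y_k,\Z_\ell(m))$ is Galois invariant. The weights of this group are at most $2(m-2)-2m<0$ \cite{De}. So the image is torsion, and it dies after tensoring with $\Q_\ell/\Z_\ell$. This proves Corollary \ref{cor:geom}.

For the example, (M1) and the localization sequence for $\spec\Z$ give
$$H^{2,3}(\Q)\cong\bigoplus_pH^{1,2}(\FF_p)=\bigoplus_p\Z/(p^2-1).$$
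The group $T(\Q)$ is generated by $c$. The product of $c$ and a prime $p$ has residue $\pm c$ at $p$ and no other residues. By the proof of Proposition \ref{prop:two}, $c$ generates $H^{1,2}(\FF_p)$ for $p=2,3$ and has order $24$ in it for $p\geq5$. Now apply Theorem \ref{th:main}. \qed

\end{document}
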